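\documentclass[aip,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Optical $^{13}$C hyperpolarization in diamond up to the entropy limit with two-tone microwave pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Microwave schemes for optical dynamic nuclear polarization in diamond, from multi-tone irradiation to frequency sweeps and PulsePol, are built on electron--nuclear flip-flops. They turn over at most one nucleus per optical reset of a nitrogen-vacancy (NV) center. The bulk polarization is then at most $2p/\Lambda$, where $p$ is the NV polarization and $\Lambda$ is the number of nuclei that relax per reset. We show theoretically that this ceiling can be exceeded by an unbounded factor. The NV spin senses the transverse $^{13}$C fluctuation on one of its two transitions and rotates it toward the field on the other. For ideal pulses this works identically for all three $^{14}$N hyperfine lines and any static broadening, and it gives $p/\sqrt{e(2\Lambda+1)}$ in a random dipolar bath when the pulse trains are long. A longer sequence approaches $\sqrt{D/\Lambda}$ at large $\Lambda$, where $D\le\ln3$ is the entropy deficit of the pumped NV spin. No protocol can do better. These results hold in an idealized spin model, and no measurement is reported.
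\end{abstract}

\maketitle

\section{INTRODUCTION}

Optically pumped nitrogen-vacancy (NV) centers allow dynamic nuclear polarization (DNP) of $^{13}$C in diamond at room temperature \cite{Alvarez,King}. Kavtanyuk \textit{et al.} resolved the $^{14}$N triplet in the DNP spectrum at 17.6 mT and raised the bulk polarization from 0.068\% to 0.113\% with one microwave (MW) tone per line \cite{Multi}. Frequency sweeps \cite{AjoySweep,AjoyComb} have since given 5\% in a high-purity crystal at 9.4 mT \cite{Five}, the highest low-field value we know of. Other routes are spin locking \cite{NOVEL}, PulsePol and its recent successors \cite{PulsePol,QPulsePol,LOOP}, and counterdiabatic driving \cite{Villazon}.

All these schemes are designed to exchange one NV quantum for one nuclear quantum. Even a perfect exchange therefore leaves the polarization limited by the optical pumping rate, which is costly to raise \cite{Multi,Sarkar}. Thermodynamics, however, limits only the entropy removed per reset. Thermal mixing exploits this, but needs a dense electron bath \cite{Abragam}. Refocused INEPT gains a factor of order $\sqrt M$ in a single transfer between one spin and $M$ equivalent spins \cite{INEPT,Sorensen}. The closest work to ours is the modular-variable cooling of a trapped ion by de Neeve \textit{et al.}, in which two conditional displacements come within a constant factor of the entropy limit \cite{deNeeve}. Similar two-gate circuits initialize single nuclei \cite{Taminiau,Li}, and feedback on spin fluctuations is studied in Refs.~\onlinecite{Peddibhotla,Elsayed,Jackson}. The nuclei around an NV center are far from equivalent, because each is detuned by its own hyperfine coupling.

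Here we carry the two-gate idea over to this bath by using both NV transitions. Changing the transition reverses every hyperfine detuning, so the measured fluctuation refocuses when it is needed. We solve the resulting many-spin problem and find a bulk polarization that scales as the square root of the pumping rate. We then construct a MW sequence that closes the remaining constant factor to the entropy limit. To our knowledge, neither result has been obtained before for optical DNP.

\section{Theoretical methods}\label{sec:model}

We consider independent NV centers aligned with the field, driven by two tones at the $0\leftrightarrow-1$ and $0\leftrightarrow+1$ transitions. Between pulses, the rotating-frame Hamiltonian is
\begin{align}
H={}&\sum_{m=\pm1}\delta_m|m\rangle\langle m|\nonumber\\
&+\frac12\sum_j\Big[\omega Z_j+\frac{a}{r_j^3}S_z\,(2h_jZ_j+g_jX_j)\Big].
\label{eq:H}
\end{align}
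Here $X_j,Y_j,Z_j$ are the $^{13}$C Pauli operators, $\omega$ is their Larmor frequency, and $a=2\pi\times19.9$ kHz\,nm$^3$. The angular factors are $h=(3u^2-1)/2$ and $g=3u\sqrt{1-u^2}$, where $u$ is the absolute cosine of the polar angle. The offsets $\delta_m$ are arbitrary and include the 2.16 MHz $^{14}$N splitting. The nuclei have Poisson-distributed positions with the natural-abundance density $n=1.94$ nm$^{-3}$.

Once per cycle of length $T_c$, the laser resets the NV populations to $p_0>p_{-1}=p_{+1}$. We write $p=p_0-p_{-1}$ and $q=p_0+p_{-1}$. The model makes three assumptions.

(i) Pulses are ideal and instantaneous, and terms oscillating at multiples of $\omega$ are dropped.

(ii) Nuclear dipolar couplings are neglected during a round of pulses, and NV populations do not relax between resets.

(iii) Between rounds, all coherences decay and spin diffusion restores the product state $\rho_P=\bigotimes_j(1+PZ_j)/2$, where $P$ is the bulk polarization. The number $N$ of nuclei per NV center is large enough that $P$ is constant within a cycle.

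The yield $G(P)$ is the mean increase of $\sum_j\langle Z_j\rangle$ per NV center and cycle, so one nuclear flip counts as 2. With nuclear relaxation time $T_{1n}\gg T_c$ and negligible thermal polarization, the steady state satisfies
\begin{equation}
G(P)=\Lambda P,\qquad \Lambda=NT_c/T_{1n}.
\label{eq:balance}
\end{equation}
We compare protocols at equal $p$ and equal load $\Lambda$, that is, for the same crystal and the same optical pumping. All derivations are given in the appendices.

\section{Theoretical Results}

\subsection{$^{13}$C polarization by flip-flop transfer}

A flip-flop Hamiltonian conserves $\sum_jZ_j+\sigma_z$, where $\sigma_z$ refers to a bare or dressed pair of NV levels. Any transfer step with this conservation law obeys (Appendix~\ref{app:bounds})
\begin{equation}
G\le2p,\qquad P\le 2p/\Lambda .
\label{eq:ceiling}
\end{equation}
This holds for any duration, any couplings, and any number of tones. It covers the ideal operation of the solid effect, spin locking, an integrated-solid-effect passage, and PulsePol. A version that conserves the same quantity with all three NV levels still has $G\le4$. Irradiating all three $^{14}$N lines \cite{Multi} helps to approach the ceiling but does not move it.

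\subsection{$^{13}$C polarization by a two-tone sequence}

Our building block is a \emph{stage} of duration $t$, a whole number of Larmor periods, on the transition $0\leftrightarrow\mu$ with $\mu=\pm1$. On this pair, $S_z=(\mu+\sigma_z)/2$. A train of $\pi$ pulses multiplies $\sigma_z$ at time $\tau$ by
\begin{equation}
f=\sgn(\cos\chi)\,\sgn\!\Big(|\sin\chi|-\frac{1-\pi\alpha}{2}\Big),
\label{eq:f}
\end{equation}
where $\chi=\omega\tau+\phi$. The pulse spacing sets the modulation depth $0\le\alpha\le1/\pi$, as in Ref.~\onlinecite{AXY}. For $\sigma_z=\sigma$, each nucleus evolves by
\begin{equation}
\exp\!\big[-iy\,(\mu hZ+\sigma\alpha gX_\phi)/2\big],\qquad y=at/r^3,
\label{eq:stage}
\end{equation}
with $X_\phi=X\cos\phi+Y\sin\phi$. The offsets $\delta_m$ cancel exactly because $f$ has zero mean. Every NV center thus behaves alike, even when the line is much wider than $\omega$.

The sequence has two stages.

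\emph{Sense.} Apply a $\pi/2$ pulse, a stage with $(\mu,\alpha,\phi)=(-1,\alpha_1,0)$, and a second $\pi/2$ pulse in quadrature. The NV population now records the transverse nuclear fluctuation.

\emph{Kick.} Move the pair to the other transition by a $\pi$ pulse on $0\leftrightarrow+1$ followed by one on $0\leftrightarrow-1$. Then apply a stage $(+1,\alpha_2,\pi/2)$ with $\alpha_2\ge\alpha_1$. This rotates the fluctuation toward $z$ and leaves the NV population unchanged.

With $w_i=(h^2+\alpha_i^2g^2)^{1/2}$, define for each nucleus
\begin{align}
c_i&=1-(\alpha_ig/w_i)^2(1-\cos w_iy),\nonumber\\
s_i&=(\alpha_ig/w_i)\sin w_iy,\nonumber\\
d_i&=(\alpha_igh/w_i^2)(1-\cos w_iy),
\end{align}
and the overlap $o=s_1s_2+d_1d_2$. One cycle changes the polarization of nucleus $j$ by (Appendix~\ref{app:two})
\begin{equation}
\Delta P_j=pC\,o_j\prod_{k\ne j}c_{1k}-q\,(1-c_{1j}c_{2j})P_j .
\label{eq:exact}
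\end{equation}
Given Eq.~(\ref{eq:stage}), this is exact for any number of nuclei and any nuclear state diagonal in the $Z_j$. The factor $C$ is the NV coherence left by external phase noise after sensing. Phase noise during the kick has no effect.

\subsection{Optimal modulation depths}

The average of Eq.~(\ref{eq:exact}) over nuclear positions can be bounded in closed form. Let
\begin{equation}
\kappa=\frac{8\pi^2}{3\sqrt3}\,nat,\qquad
\lambda_i=\frac{\artanh\sqrt{1-4\alpha_i^2}}{\sqrt{1-4\alpha_i^2}} .
\end{equation}
Then, whenever $\lambda_2>1.01$,
\begin{equation}
P\ge pC\,\frac{\kappa\alpha_1\alpha_2\,(2\lambda_2-2.02)\,e^{-\kappa\alpha_1^2\lambda_1}}
{\Lambda+\kappa\alpha_1^2\lambda_1+\kappa\alpha_2^2\lambda_2}.
\label{eq:finite}
\end{equation}
Sensing too strongly wraps the NV phase, and kicking too strongly depolarizes the nuclei. We choose $\kappa\alpha_1^2\lambda_1=1/2$ and $\kappa\alpha_2^2\lambda_2=\Lambda+1/2$. As $t\to\infty$, both $\lambda_i\simeq\ln(1/\alpha_i)$ diverge and their ratio tends to one. The right side of Eq.~(\ref{eq:finite}) therefore tends to
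\begin{equation}
P_{2}=\frac{pC}{\sqrt{e\,(2\Lambda+1)}} .
\label{eq:sqrt}
\end{equation}
For $C=1$ this exceeds the flip-flop ceiling at every $\Lambda\ge23$, by a factor that grows as $0.21\sqrt\Lambda$ (Table~\ref{tab}).

The second tone is needed for this limit. If both stages use the same transition, the factor $2\lambda_2-2.02$ is replaced by a number no larger than 1, and the same choice of depths gives $P\to0$.

The ceiling is also broken at finite $t$. For $t=1$ ms ($\kappa\simeq3686$), $\alpha_1=0.005$, and $\alpha_2=0.14$, Eq.~(\ref{eq:finite}) gives
\begin{equation}
P\ge 3.2\,pC/(\Lambda+147).
\label{eq:example}
\end{equation}
For $C=1$ this is above $2p/\Lambda$ when $\Lambda>245$.

\begin{table}[t]
\caption{\label{tab}Model values of the bulk polarization for $p=C=1$. The middle column is the long-$t$ limit. The last column is an upper bound that is approached as $\Lambda\to\infty$.}
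\begin{ruledtabular}
\begin{tabular}{cccc}
$\Lambda$&Flip-flop ceiling&Two stages&Entropy limit\\
\hline
$10^2$&2.0\%&4.3\%&10\%\\
$10^3$&0.20\%&1.4\%&3.3\%\\
$10^4$&0.020\%&0.43\%&1.0\%
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{$^{13}$C hyperpolarization at the entropy limit}

Let $D=\ln3+\sum_mp_m\ln p_m$. The Landauer argument for a spin reservoir \cite{Vaccaro,Reeb} shows that every protocol, with any MW or radio-frequency fields, obeys (Appendix~\ref{app:bounds})
\begin{equation}
G\le\frac{D}{\artanh P},\qquad P\le\sqrt{D/\Lambda}.
\label{eq:entropy}
\end{equation}
At $p=C=1$ and large $\Lambda$, the two-stage sequence reaches 41\% of this bound.

Our main result is that two tones suffice to reach all of it. \emph{In the model of Sec.~\ref{sec:model} without external phase noise, fix $p>0$ and $\eta>0$. For every sufficiently small $P>0$ there is a finite two-tone pulse sequence whose yield is independent of the offsets and satisfies}
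\begin{equation}
G(P)\ge(1-\eta)\,D/P .
\label{eq:attain}
\end{equation}

The sequence is constructed in Appendix~\ref{app:opt}. Each round places a selective NV flip between two opposite kicks. The kicks cancel unless the NV spin flips, and it flips only when the normalized transverse nuclear fluctuation is near a chosen value $x_*$. One NV flip then turns over $x_*/2P$ nuclei. Lowering $x_*$ step by step spends the NV polarization reversibly. This stepwise principle is standard in work extraction \cite{Skrzypczyk}; our contribution is to realize it with MW pulses and unknown, random hyperfine couplings.

For large $\Lambda$, Eq.~(\ref{eq:attain}) supplies a sequence with $G(P)>\Lambda P$ at each $0<P<\sqrt{(1-\eta)D/\Lambda}$. The two-stage sequence does so at $P=0$. Each yield is continuous in $P$, so finitely many sequences used in turn build up any polarization in this range. Together with Eq.~(\ref{eq:entropy}), the supremum over all protocols is
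\begin{equation}
P_{\max}=[1-o(1)]\sqrt{D/\Lambda}\qquad(\Lambda\to\infty).
\label{eq:main}
\end{equation}

\subsection{Range of validity}

These results improve on the ideal performance of the existing protocols. They do not establish a polarization above the measured 5\%. For that crystal, $N\simeq3.7\times10^4$, the sweep period is 4 ms, and $T_{1n}=13.6$ min \cite{Five}. Hence $\Lambda\simeq0.2$, and the flip-flop ceiling is not its limitation. The gain applies when resets are scarce, as with dilute NV centers or fast nuclear relaxation.

The assumptions are also demanding. The pulses must cover the $^{14}$N triplet. The two stages behind Eq.~(\ref{eq:example}) already last as long as the measured $^{13}$C dephasing time of about 2 ms \cite{Aiello}, so the large gains in Table~\ref{tab} would need longer nuclear and NV lifetimes. At 17.6 mT, about one nucleus per NV center has $a/r^3>\omega$ and violates assumption (i), which can reduce the yield. Equation~(\ref{eq:main}) places no limit on the sequence length, which must fit within $T_c$.

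Slow spin diffusion \cite{Sarkar} would violate assumption (iii) and invalidate Eqs.~(\ref{eq:finite})--(\ref{eq:example}). It does not restore the ceiling in principle. With no diffusion at all, the steady-state yield of the two-stage sequence can still grow as $\sqrt{t/\ln t}$ (Appendix~\ref{app:two}).

\section{Conclusion}

We have shown that optical DNP in diamond is not restricted to one nuclear flip per NV reset. Sensing on one NV transition and kicking on the other treats the whole $^{14}$N triplet alike and changes the scaling of the bulk polarization from $1/\Lambda$ to $1/\sqrt\Lambda$. A longer two-tone sequence asymptotically reaches $\sqrt{D/\Lambda}$, the optimum over all protocols in the model. How much of this gain survives in a real crystal remains to be measured.

\appendix

\section{Upper bounds}\label{app:bounds}

\subsection{Flip-flop ceiling}

Let the propagator $U$ conserve $Q=\sum_jZ_j+\sigma_z$. Then $G$ equals the decrease of $\langle\sigma_z\rangle$. For some unit vector $\bm e$, the initial state of the pair is
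\begin{equation}
\tfrac q2(1+P\sigma_z)-\tfrac{qP}{2}\sigma_z+\tfrac p2\,\bm e\cdot\bm\sigma .
\end{equation}
The first term times $\rho_P$ is a function of $Q$ and does not evolve. The operators $\sigma_z\rho_P$ and $\bm e\cdot\bm\sigma\rho_P$ have trace norm 2. For $P\ge0$, the second term thus contributes $-\frac{qP}{2}(2-\Tr[\sigma_zU\sigma_z\rho_PU^\dagger])\le0$. The third contributes at most $\frac p2(2+2)$. Hence $G\le2p$.

\subsection{Entropy limit}

Write $\rho_P\propto\exp(\beta\sum_jZ_j)$ with $\beta=\artanh P$. Consider a unitary round with yield $G_r$ that changes the NV entropy deficit from $D_r$ to $D_r'$. The total entropy is conserved, so the relative entropy of the final state to $(\openone/3)\otimes\rho_P$ is $D_r-\beta G_r$. Tracing out the nuclei cannot increase it, which gives $\beta G_r\le D_r-D_r'$. Dephasing between rounds can only lower the deficit. Summing over rounds gives $\beta G\le D$, and $\beta\ge P$ completes Eq.~(\ref{eq:entropy}).

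\section{Yield of the two-stage sequence}\label{app:two}

\subsection{One stage}

The function (\ref{eq:f}) is even in $\chi$ and changes sign under $\chi\to\chi+\pi$. Its $\cos\chi$ coefficient is $(4/\pi)[1-(1-\pi\alpha)]=4\alpha$. In the nuclear rotating frame, $X\to X\cos\omega\tau-Y\sin\omega\tau$, and $S_z=(\mu+f\sigma_z)/2$. Averaging Eq.~(\ref{eq:H}) over a period gives Eq.~(\ref{eq:stage}).

The offset term is proportional to $f\sigma_z$ up to a constant. It commutes with the rest and integrates to zero. The third NV level never interferes with the pair and only rotates the nuclei about $z$.

\subsection{A fixed set of nuclei}

We absorb the pulses into the NV basis. The pair starts in $(q+p\sigma_z)/2$, sensing is conditioned on $\sigma_x$, and the kick on $\sigma_y$. Call the single-nucleus propagators $v_\pm$ and $v'_\pm$, respectively. They satisfy $v_-=Zv_+Z$ and
\begin{align}
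v_+Zv_+^\dagger&=c_1Z-d_1X-s_1Y,\\
v_\pm'^\dagger Zv'_\pm&=c_2Z\pm T,\qquad T=-s_2X+d_2Y .
\end{align}
In the Heisenberg picture the kick maps $Z_j$ to $c_{2j}Z_j+\sigma_yT_j$. Transverse operators have zero mean in a diagonal state, so the first term contributes $qc_{1j}c_{2j}P_j$. The third level contributes $(1-q)P_j$.

In the $\sigma_x$ basis, $\sigma_y=i|+\rangle\langle-|+\mathrm{h.c.}$ The second term therefore contributes
\begin{equation}
pC\,\mathrm{Re}\Big\langle i\,(v_+^\dagger Tv_-)_j\prod_{k\ne j}(v_+^\dagger v_-)_k\Big\rangle .
\end{equation}
Only the diagonal part of each factor matters. For $v_+^\dagger v_-=(v_+^\dagger Zv_+)Z$, it is the number $c_1$. For $v_+^\dagger Tv_-=(v_+^\dagger TZv_+)Z$, it is the number
\begin{equation}
\tfrac12\Tr[v_+Zv_+^\dagger\,TZ]=-i(s_1s_2+d_1d_2).
\end{equation}
This proves Eq.~(\ref{eq:exact}). If both stages use the same transition, $d_2$ changes sign.

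\subsection{Average over positions}

For Poisson points, with $E$ and $F$ integrable, the Mecke equation and the generating functional give \cite{Last}
\begin{equation}
\overline{\sum_jE_j\prod_{k\ne j}(1+F_k)}=[E]\,e^{[F]},
\label{eq:mecke}
\end{equation}
where, with $\nu=4\pi nat/3$,
\begin{equation}
[F]=n\!\int\! F\,d^3r=\nu\int_0^1\!du\int_0^\infty\!\frac{dy}{y^2}\,F .
\end{equation}
Put $L_i=[1-c_i]$. Since $0\le1-c_1c_2\le(1-c_1)+(1-c_2)$,
\begin{equation}
G(P)\ge pC\,[o]\,e^{-L_1}-(L_1+L_2)P .
\label{eq:Gavg}
\end{equation}

We have $\int_0^\infty(1-\cos wy)\,dy/y^2=\pi|w|/2$. By the product formulas, both $\sin w_1y\,\sin w_2y$ and $(1-\cos w_1y)(1-\cos w_2y)$ integrate to $\pi w_1/2$ with this weight. Hence
\begin{align}
L_i&=\frac{\pi\nu}{2}\alpha_i^2\int_0^1\frac{g^2}{w_i}\,du,\\
[o]&=\frac{\pi\nu}{2}\alpha_1\alpha_2\int_0^1\frac{g^2}{w_2}\Big(1+\frac{h^2}{w_1w_2}\Big)du .
\label{eq:o}
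\end{align}

Change the variable to $h\in[-\frac12,1]$. Then $g^2=2(1+2h)(1-h)$ and $g^2du=(2/\sqrt3)\sqrt{1-z}\,dh$, where $z=3h^2-2h^3\in[0,1]$. As $w_i^2$ is quadratic in $h$, elementary integration gives $\int dh/w_i=2\lambda_i$. Applying $-\alpha_i\partial/\partial\alpha_i$ and using $\lambda_i\ge1$ gives
\begin{equation}
\int\frac{\alpha_i^2g^2}{w_i^3}\,dh=2\,\frac{1-4\alpha_i^2\lambda_i}{1-4\alpha_i^2}\le2 .
\label{eq:deriv}
\end{equation}
We also use $1\ge\sqrt{1-z}\ge1-(z+z^2)/2$, $w_i\ge|h|$, and
\begin{equation}
\int\frac{z+z^2}{2|h|}\,dh<1.02,\qquad
\frac{h^2}{w_1w_2}\ge1-\frac{\alpha_2^2g^2}{w_2^2}.
\end{equation}
With $\kappa=2\pi\nu/\sqrt3$, these give
\begin{equation}
L_i\le\kappa\alpha_i^2\lambda_i,\qquad
[o]\ge\kappa\alpha_1\alpha_2(2\lambda_2-2.02).
\end{equation}
Equations~(\ref{eq:balance}) and (\ref{eq:Gavg}) now yield Eq.~(\ref{eq:finite}). On a single transition, the plus sign in Eq.~(\ref{eq:o}) becomes a minus sign, and Eq.~(\ref{eq:deriv}) gives $[o]\le\kappa\alpha_1\alpha_2$.

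\subsection{No spin diffusion}

Suppose that between cycles the nuclei only dephase and relax. With $\varepsilon=T_c/T_{1n}$, each obeys $\Delta P_j=\varepsilon P_j$ in the steady state. Equations~(\ref{eq:exact}) and (\ref{eq:mecke}) give
\begin{align}
G&=pCe^{-L_1}\Big[\frac{\varepsilon\,o}{\varepsilon+q(1-c_1c_2)}\Big]\nonumber\\
&\ge pCe^{-L_1}\Big([o]-\varepsilon^{-1}\big[\,|o|(1-c_1c_2)\big]\Big).
\end{align}
Let $m_i=\min(1,\alpha_iy,\alpha_i/|h|)$. Then $1-c_i=O(m_i^2)$, and $c_i^2+s_i^2+d_i^2=1$ implies $|o|(1-c_1c_2)=O(m_1m_2^3)$.

Now $m_1\le\alpha_1\sqrt{y/|h|}$, and $h(u)$ has one simple zero. Therefore
\begin{equation}
\int m_1m_2^3\,du=O\big(\alpha_1\sqrt{\alpha_2y}\,\min(1,\alpha_2y)^{5/2}\big).
\end{equation}
Integration over $y$ gives $[\,|o|(1-c_1c_2)]\le K\kappa\alpha_1\alpha_2$ with an absolute constant $K$.

Fix $\alpha_2$ so small that $2\lambda_2>2.02+K/\varepsilon$, and set $\kappa\alpha_1^2\lambda_1=1/2$. For large $t$, $G$ is then at least a positive, $\varepsilon$-dependent constant times $\kappa\alpha_1\sim\sqrt{\kappa/\ln\kappa}$.

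\section{Sequence attaining the entropy limit}\label{app:opt}

\subsection{Refocused gates}

A \emph{gate} $(b,\phi)$ is a stage $(-1,b\alpha,\phi)$ of duration $t$, placed between two stages of zero depth and duration $t/2$ on the $+1$ transition. A negative $b$ means $\phi\to\phi+\pi$. Each nucleus evolves by
\begin{equation}
v_\sigma=e^{-iyhZ/4}\,e^{-iy(-hZ+\sigma b\alpha gX_\phi)/2}\,e^{-iyhZ/4}.
\end{equation}
With $\xi=(2\alpha g/h)\sin(yh/2)$, the Dyson series is
\begin{equation}
v_\sigma=1-\tfrac i2\sigma b\xi X_\phi-\tfrac18b^2\xi^2+ib^2\zeta Z+O(\alpha^3y^3).
\label{eq:dyson}
\end{equation}
The commutator term $\zeta$ is real, of second order in $\alpha$, and independent of $\sigma$. By the Rabi formula, the off-diagonal part of $v_\sigma$ has norm at most $|b|\alpha g/|h|$ for all $y$, and the diagonal part is independent of $\sigma$.

We let $\alpha\to0$ and $t\to\infty$ subject to
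\begin{equation}
\nu\int_0^1du\int_0^{1/\alpha}\frac{dy}{y^2}\,\xi^2=1 .
\label{eq:norm}
\end{equation}
This forces $\nu\alpha^2\to0$, because the double integral divided by $\alpha^2$ increases to $\pi\int g^2du/|h|=\infty$.

\subsection{Reduction to identical nuclei}

Fix $P$ and finitely many rounds of gates and NV pulses, each round acting on one pair of levels. We claim that the yield has the same limit as for $M\to\infty$ identical nuclei on which each gate acts as $\exp(-i\sigma bX_\phi/2\sqrt M)$.

Expand the evolution over pairs of NV histories, one for the ket and one for the bra. For such a pair, let $V_r$ and $\tilde V_r$ be the propagators of one nucleus in round $r$. With $\rho=(1+PZ)/2$, set
\begin{align}
1+F&=\prod_r\Tr[\rho\tilde V_r^\dagger V_r],\\
E&=\sum_r\Tr[\rho\tilde V_r^\dagger(Z-P)V_r]\prod_{r'\ne r}\Tr[\rho\tilde V_{r'}^\dagger V_{r'}] .
\end{align}
The yield is a finite linear combination of the sums $\sum_jE_j\prod_{k\ne j}(1+F_k)$, with coefficients that do not depend on the nuclei.

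Both $E$ and $F$ vanish at $\alpha=0$, and conjugation by $Z$ shows that they are even in $\alpha$. The $\zeta$ terms of Eq.~(\ref{eq:dyson}) cancel between $V_r$ and $\tilde V_r$ at second order. Thus
\begin{equation}
F=F_2\xi^2+O(\alpha^4y^4),\qquad E=E_2\xi^2+O(\alpha^4y^4),
\end{equation}
with the same constants $F_2,E_2$ as for the ideal gates $\exp(-i\sigma b\xi X_\phi/2)$.

Next expand each gate into its diagonal and off-diagonal parts. Terms with an odd number of off-diagonal factors are traceless. By unitarity, the purely diagonal term differs from its $\alpha=0$ value at second order in the off-diagonal norms. Hence $E$ and $F$ are also $O(\min(1,\alpha^2/h^2))$, uniformly in $y$.

Since $h(u)$ has one simple zero, $\int\min(A^2,B^2/h^2)\,du=O(AB)$. The region $y>1/\alpha$ therefore contributes $O(\nu\alpha^2)$ to $[E]$ and $[F]$. For $y<1/\alpha$, the remainders are $O(\min(\alpha^4y^4,\alpha^2/h^2))$. Their $u$ integrals are $O(\alpha^3y^2)$, so they too contribute $O(\nu\alpha^2)$.

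By Eq.~(\ref{eq:norm}), $[E]e^{[F]}\to E_2e^{F_2}$. For $M$ identical nuclei, $\xi^2=1/M$ and $ME(1+F)^{M-1}$ has the same limit. With Eq.~(\ref{eq:mecke}), this proves the claim.

\subsection{One round}

Let $\hat x=\sum_jX_j/\sqrt M$ and $\hat y=\sum_jY_j/\sqrt M$. A round is
\begin{align}
U&=e^{-ib\sigma_z\hat y/2}\,R(\hat x)\,e^{ib\sigma_z\hat y/2},\qquad b=\frac1{2P},\\
R(x)&=\big(e^{-i\vartheta\sigma_x/2}\,e^{-ib_0(x-x_*)\sigma_z/2}\big)^l .
\end{align}
It consists of gates and NV rotations only. The factor $R$ is a DANTE train \cite{DANTE} that is selective in $x$. Let $W(x)=|\langle-|R(x)|+\rangle|^2$, where $|\pm\rangle$ now denote $\sigma_z$ eigenstates, and let $\theta=b/\sqrt M$.

Suppose the NV spin starts in $|\sigma\rangle$. After the first kick, each nucleus is in the state $(1+P\cos\theta\,Z-\sigma P\sin\theta\,X)/2$. The values of the $X_j$ are then independent with mean $-\sigma P\sin\theta$; we write $\mathbb E_\sigma$ for their average. The last kick turns the observable $\sum_jZ_j$ into
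\begin{equation}
\cos\theta\sum_jZ_j-\sqrt M\sin\theta\,\sigma_z\hat x .
\label{eq:obs}
\end{equation}
Because $R$ conserves every $X_j$, the mean of the second term is
\begin{equation}
MP\sin^2\theta+2\sigma\sqrt M\sin\theta\;\mathbb E_\sigma[xW(x)].
\end{equation}

The operator $Z_j$ reverses the value of $X_j$. Its mean after $R$ is thus $P\cos\theta\;\mathbb E_\sigma\mathrm{Re}\langle\sigma|R_+^\dagger R_-|\sigma\rangle$, where $R_\pm$ is $R$ evaluated at $X_j=\pm1$. For SU(2) matrices this real part equals $1-\|R_+-R_-\|^2/2$, and $\|R_+-R_-\|\le lb_0/\sqrt M$. The mean of the first term in Eq.~(\ref{eq:obs}) is therefore within $Pl^2b_0^2/2$ of $MP\cos^2\theta$.

Subtract the initial value $MP$ and let $M\to\infty$. By the central limit theorem, the law of $x$ tends to the density $\Phi_\sigma(x)=e^{-(x+\sigma/2)^2/2}/\sqrt{2\pi}$. Its second moment is bounded, so $\mathbb E_\sigma[xW]$ converges too. For initial pair populations $q_\pm$, the population $J$ moved from $+$ to $-$ and the yield $G_r$ are
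\begin{align}
J&=\int W\,(q_+\Phi_+-q_-\Phi_-)\,dx,\label{eq:J}\\
PG_r&=\int xW\,(q_+\Phi_+-q_-\Phi_-)\,dx+O(P^2l^2b_0^2).\label{eq:Gr}
\end{align}

\subsection{Many rounds}

For small $\vartheta$, uniformly in $x$,
\begin{equation}
W=\frac{\vartheta^2}{4}\,\frac{\sin^2[lb_0(x-x_*)/2]}{\sin^2[b_0(x-x_*)/2]}+O(l^3\vartheta^3).
\end{equation}
This is a Fej\'er kernel with weight $\gamma=\pi l\vartheta^2/2b_0$ per period $2\pi/b_0$. Take $\vartheta\to0$, then $l\to\infty$, then $b_0\to0$. In the Gaussian integrals (\ref{eq:J}) and (\ref{eq:Gr}), $W/\gamma$ tends to $\delta(x-x_*)$. Uniformly in $q_\pm$, and apart from the $O(P^2)$ term,
\begin{align}
J&=\gamma\,\Phi_+(x_*)\,(q_+-e^{x_*}q_-)+o(\gamma),\\
PG_r&=x_*J+o(\gamma).
\end{align}

For fixed $s$, a run of $\lfloor s/\gamma\rfloor$ rounds is an Euler scheme for a linear rate equation, with total error $o(1)$. For large $s$ it brings $q_+/q_-$ arbitrarily close to $e^{x_*}$. Its contribution to $PG$ is arbitrarily close to $x_*$ times the population moved.

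Now lower $x_*$ in small steps from the initial $\ln(q_+/q_-)$ to zero, with one such run per step. The contributions form a Riemann sum for $\int\ln(q_+/q_-)\,dq_-$. This integral is exactly the drop in $\sum_mp_m\ln p_m$ when the two populations are equalized.

Any two levels can be made the active pair by $\pi$ pulses. Equalizing two different pairs alternately converges geometrically to uniform populations, so the drops sum to $D$. Finitely many rounds, with $\vartheta$, $l$, $b_0$, and $x_*$ independent of $P$, therefore give $PG\ge(1-\eta/3)D-O(P^2)$.

For sufficiently small $P$, the last term is below $\eta D/3$. By the reduction above, a sufficiently long finite $t$ reproduces this value of $PG$ in the dipolar bath to within another $\eta D/3$. This proves Eq.~(\ref{eq:attain}).

\end{document}
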